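\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\stabsys}{\operatorname{stabsys}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable systolic inequalities for metrics of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Gromov and Brunnbauer, the volume of a closed oriented manifold bounds its stable $k$-systole exactly when some product of classes of degree $k$ is nonzero in the top degree. We find the rate at which this bound fails for metrics with $|\sec|\le 1$. If the fundamental group is finite, the least volume needed to reach stable $k$-systole $s$ grows like $s^\ell$, where $\ell$ is the largest number of classes of degree $k$ that combine with Pontryagin classes to a nonzero characteristic number. One case is excepted: for $k=2$, $\ell=0$ and even dimension, we obtain only a linear upper bound.

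For arbitrary fundamental groups we give upper and lower bounds that contain the theorems of Gromov and Brunnbauer.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a closed connected oriented smooth $n$-manifold, and let $1\le k\le n-1$ be such that $b:=b_k(M)$ is positive. Given a Riemannian metric $g$, the \emph{stable norm} of a class in $H_k(M;\R)$ is the infimum of the volumes of the real Lipschitz cycles in it. The \emph{stable $k$-systole} $\stabsys_k(M,g)$ is the least stable norm of a nonzero element in the image of $H_k(M;\Z)$. In the following characterization, sufficiency is due to Gromov and necessity to Brunnbauer.

\begin{thm}[\cite{Gro83}, 7.4.C, and \cite{Bru}, Theorem 1.2]\label{known}
There is a constant $C$ such that
\begin{equation}\label{ineq}
\stabsys_k(M,g)^{n/k}\le C\cdot\Vol(M,g)
\end{equation}
for all metrics $g$ if and only if some product of classes in $H^k(M;\R)$ is a nonzero element of $H^n(M;\R)$.
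\end{thm}

The necessity part was extended to certain products of systoles of different dimensions in \cite{DR} and \cite{Ryu}. The constants are studied in \cite{BK}, \cite{GHK} and \cite{HK}, and bounds for the stable $2$-systole in positive scalar curvature are proved in \cite{Str} and \cite{CHZ}.

The metrics used in \cite{Bru} to violate \eqref{ineq} are perturbed pullbacks from polyhedra of smaller dimension. They come without control of the curvature, and they do not tell us which inequality takes the place of \eqref{ineq}. To measure this, put
\[
V_k(M,s):=\inf\{\Vol(M,g)\;:\;|\sec_g|\le 1,\ \stabsys_k(M,g)\ge s\},\qquad s\ge1 .
\]
Rescaling a fixed metric gives $V_k(M,s)\le Cs^{n/k}$. Since \eqref{ineq} is scale invariant, it is equivalent to the opposite bound $V_k(M,s)\ge cs^{n/k}$. Thus Theorem \ref{known} decides whether $V_k$ has the largest possible order of growth. Our aim is to find the order itself. Here and below, $c$ and $C$ are positive constants that may depend on $M$ but not on $s$ or $g$.

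Let $\ell_k(M)$ be the largest $\ell\ge1$ such that
\[
\langle\beta_1\smile\cdots\smile\beta_\ell\smile p,[M]\rangle\ne0
\]
for some $\beta_1,\dots,\beta_\ell\in H^k(M;\Q)$ and some monomial $p$ in the Pontryagin classes of $M$, where $p=1$ is allowed. Put $\ell_k(M)=0$ if there is no such $\ell$. The condition in Theorem \ref{known} reads $\ell_k(M)=n/k$.

\begin{thm}\label{main}
Let $\pi_1(M)$ be finite, and let $\ell=\ell_k(M)$. Exclude the case in which $k=2$, $\ell=0$ and $n$ is even. Then
\[
c\,s^{\ell}\le 1+V_k(M,s)\le C\,s^{\ell}\qquad\text{for all }s\ge1 .
\]
In the excluded case, $V_k(M,s)\le Cs$.
\end{thm}

We do not know whether $V_k$ is bounded in the excluded case. The theorem immediately gives the analogue of Theorem \ref{known} for every exponent.

\begin{cor}\label{exponents}
Let $\pi_1(M)$ be finite, and let $r>0$ be real, with $r>1$ in the excluded case. An inequality
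\[
\stabsys_k(M,g)^r\le C\cdot(1+\Vol(M,g))
\]
holds for all metrics with $|\sec_g|\le1$ if and only if $r\le\ell_k(M)$.
\end{cor}

For instance, if $\pi_1(M)$ is finite, $n$ is odd and $k$ is even, then the stable $k$-systole is unbounded on a set of metrics with bounded curvature and bounded volume.

For an arbitrary group $\pi=\pi_1(M)$, we regard the classes of $\pi$ as classes of $M$ via the classifying map. Define $\ell^+$ in the same way as $\ell_k(M)$, but allowing an additional factor $\gamma\in H^*(\pi;\Q)$. Define $\ell^-$ by allowing only those $\gamma\in H^*(\pi;\Q)$ that are represented by bounded real cocycles. Then $\ell_k(M)\le\ell^-\le\ell^+$, with equality if $\pi$ is finite.

\begin{thm}\label{general}
Let $\pi=\pi_1(M)$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\ell^-\ge1$, then $V_k(M,s)\ge c\,s^{\ell^-}$.
\item[(ii)] Suppose that $k\ge3$, or that $k=2$ and $H^2(\pi;\Q)=0$. Let $\ell\ge\ell^+$ be an integer, with $\ell\ge1$ if $k=2$ and $n$ is even. Then $V_k(M,s)\le C\,s^{\ell}$.
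\item[(iii)] For every $k$, if the condition in Theorem \ref{known} fails, then $V_k(M,s)\le C\,s^{\lceil n/k\rceil-1}$.
\end{enumerate}
\end{thm}

Parts (i) and (iii) contain Theorem \ref{known}, and they show that \eqref{ineq} can only fail by a power. The real cohomology of a hyperbolic group is bounded in degrees at least two \cite{Min}. So (i) and (ii) also give the exact order of growth when $\pi$ is hyperbolic, $b_1(M)=0$ and $k\ge3$.

Part (i) is a short variation on Gromov's argument. The work lies in (ii), where we have to collapse $M$ along cycles dual to the products of more than $\ell$ classes of degree $k$. These cycles may have codimension as small as two, and they intersect each other.

In section \ref{atlases}, we construct metrics from local circle actions, adapting the collapse of Cheeger and Gromov \cite{CG}. Section \ref{targets} turns this into a topological problem, using the target spaces of \cite{KS} and \cite{Bru}. We solve it by bordism and surgery, in the spirit of \cite{GL}. Section \ref{lemmata} contains two preparatory lemmata. In section \ref{loops}, a fibrewise form of a theorem of Goodwillie \cite{Goo} provides a circle action on part of a manifold bordant to $M$. The main step is section \ref{surgery}, where local circle actions are carried through surgeries up to the middle dimension. The theorems are deduced in section \ref{proofs}.

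\section{Circle atlases and metrics of bounded curvature}\label{atlases}

The following is a version of the polarized $T$-structures of \cite{Gro82} and \cite{CG} that need not cover the manifold.

\begin{defn}
A \emph{circle atlas} on a closed manifold is a finite, possibly empty, family of compact sets $F_i$ together with smooth free circle actions on open sets $U_i\supset F_i$, generated by vector fields $\xi_i$, such that:
\begin{enumerate}
\item[(A1)] for all $i,j$, the set $F_j\cap U_i$ is invariant under the $i$-th action, and $[\xi_i,\xi_j]=0$ near this set;
\item[(A2)] for every nonempty set $I$ of indices, the resulting action of the torus $T^I$ on $F_I:=\bigcap_{i\in I}F_i$ is free.
\end{enumerate}
A map or a metric is \emph{invariant} if, for each $i$, it is invariant under the $i$-th action on some neighbourhood of $F_i$.
\end{defn}

We shrink the sets $U_i$ whenever it is convenient. By compactness, $T^I$ acts freely on a neighbourhood of $F_I$. Put $I(x)=\{i:x\in F_i\}$, and call $O(x)=T^{I(x)}x$ the \emph{orbit} of $x$. By (A1), the set $I(\cdot)$ is constant on orbits. A $T^{I(x)}$-invariant bump function supported close to $O(x)$ is invariant, since its support misses the other $F_j$. Hence every cover by neighbourhoods of the orbits has a subordinate invariant partition of unity. In particular, there are invariant Riemannian metrics.

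\begin{lem}\label{enlarge}
The sets $F_i$ can be enlarged, within any given neighbourhoods and keeping the actions, to an atlas $(F_i^+)$ that has invariant smooth functions $u_i$ with values in $[0,1]$, equal to $1$ on $F_i$ and supported in $\Int F_i^+$.
\end{lem}

\begin{proof}
Take an invariant function that equals $1$ on $F_1$ and is supported close to $F_1$, and average it over the first circle. By (A1), the average $u$ is still invariant. Replacing $F_1$ by $\{u\ge1/2\}$ and shrinking the other $U_j$ preserves (A1). It preserves (A2) if the support is small enough. Do this for each index in turn. The sets $\Int F_i^+$ are unions of orbits of the new atlas, so the functions $u_i$ can be built from invariant bump functions.
\end{proof}

\begin{prop}\label{metrics}
Let $(P,P')$ be a finite simplicial pair with $\dim P'\le d$, and let $f:M\to P$ be surjective on $H^k(\,\cdot\,;\R)$. Suppose that $f$ is invariant for a circle atlas and that $f(M\setminus\bigcup F_i)\subset P'$. Then $V_k(M,s)\le Cs^{d/k}$.
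\end{prop}

\begin{proof}
For large $R$ we construct metrics with $|\sec|\le C$, volume at most $CR^d$ and stable $k$-systole at least $cR^k$. Rescaling by a constant then gives the claim.

Apply Lemma \ref{enlarge} so that $f$ stays invariant. Invariance now refers to the enlarged atlas. Choose an invariant metric $g$ and an invariant partition of unity $(f_v)$ subordinate to the preimages of the open stars of the $q$ vertices $v$ of $P$. Put
\[
y_v=f_v-c_v,\quad c_v\in(0,1/q),\qquad\qquad y_i=u_i-c_i,\quad c_i\in(0,1),
\]
and let $\alpha$ run over both kinds of indices. By Sard's theorem, the constants can be chosen so that every subfamily of the $y_\alpha$ has independent differentials on its common zero set. Fix $\eps>0$ such that this persists where all members of the subfamily lie in $[-2\eps,2\eps]$, and such that each $c_\alpha$ is further than $2\eps$ from the ends of its interval. Outside $\bigcup F_i$, at most $d+1$ of the $f_v$ are positive, and one of them is at least $1/q$. Therefore
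\begin{equation}\label{mult}
x\notin\textstyle\bigcup F_i\quad\Longrightarrow\quad |y_v(x)|\le2\eps\ \text{ for at most $d$ vertices $v$}.
\end{equation}

Let $\eta$ be a smooth monotone function with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Let $\psi_R$ be the odd diffeomorphism of $\R$ with
\[
\psi_R'(t)=R^{-1}+(1-R^{-1})\,\eta\bigl((|t|-\eps R)/\eps\bigr).
\]
Its derivatives of each positive order are bounded independently of $R$. Put $t_\alpha=\psi_R^{-1}(y_\alpha)$. Then $t_\alpha=Ry_\alpha$ where $|y_\alpha|\le\eps$, and $dt_\alpha=dy_\alpha$ where $|y_\alpha|\ge2\eps$. Moreover $|t_\alpha|\le\eps R+C$. Define metrics $g_R$ and $h_R$ by
\[
g_R=g+\sum_\alpha(dt_\alpha^2-dy_\alpha^2),\qquad
h_R^{-1}=g_R^{-1}+\sum_i\lambda_i^2\,\xi_i\otimes\xi_i ,
\]
where $\lambda_i=\eta(t_i+\eps R)\,e^{t_i+\eps R}$. The support of $\lambda_i$ lies in $\Int F_i^+$, where $\xi_i$ is defined.

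\emph{Curvature.} For $x\in M$ let $A=\{\alpha:|y_\alpha(x)|\le2\eps\}$ and $I=\{i:y_i(x)\ge-2\eps\}$. Near $x$ the fields $\xi_i$, $i\in I$, are independent, commute, and preserve $g$ and all $y_\alpha$. So there are coordinates $(\theta_i)_{i\in I}$, $(y_\alpha)_{\alpha\in A}$, $z$ near $x$ with $\xi_i=\partial/\partial\theta_i$. Restrict them to a relatively compact box on which $|y_\alpha|>2\eps$ for $\alpha\notin A$. Finitely many such boxes, independent of $R$, cover $M$.

In a box, replace the coordinates $y_\alpha$ by $t_\alpha$. Then the matrices of $g_R$ and $g_R^{-1}$ are independent of $\theta$, uniformly positive definite and uniformly bounded in $C^2$. The first two derivatives of $\lambda_i$ are bounded by $C(1+\lambda_i)$. Given a point $x'$ of the box, replace $\theta_i$ by $\theta_i/(1+\lambda_i(x'))$. In these coordinates the matrix of $h_R^{-1}$ at $x'$ is uniformly positive definite, and it is uniformly bounded together with its first two derivatives. Thus the curvature of $h_R$ is bounded independently of $R$.

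\emph{Volume.} In the coordinates $(\theta,t,z)$, the volume density of $h_R$ is at most $C\prod_{i\in I}(1+\lambda_i)^{-1}$. If the centre $x$ of the box lies in some $F_i$, then $\lambda_i\ge e^{2\eps R}$ on the box, whose volume is therefore at most $CR^ne^{-2\eps R}$. Otherwise, by \eqref{mult}, there are at most $d$ coordinates $t_v$, each ranging over an interval of length at most $CR$. Each coordinate $t_i$ contributes a factor $\int(1+\lambda_i)^{-1}dt_i\le C$. So $\Vol(M,h_R)\le CR^d$.

\emph{Systole.} Put $\chi_v=\eta(y_v/\eps)$ and $\tilde f_v=\chi_v/\sum_w\chi_w$. The denominator is at least $1$, and $\tilde f_v>0$ implies $f_v>0$. So the $\tilde f_v$ are the barycentric coordinates of a map homotopic to $f$. Since $dy_v(\xi_i)=0$, the forms $d\tilde f_v$ have $h_R$-norm at most $C/R$. Pulling back the Whitney forms of simplicial cocycles, we obtain fixed closed $k$-forms that span $H^k(M;\R)$ and have $h_R$-norm at most $CR^{-k}$. On every nonzero class of the integral lattice, one of these forms has a period of absolute value at least $c$. Hence $\stabsys_k(M,h_R)\ge cR^k$.
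\end{proof}

\section{Collapsible maps}\label{targets}

In sections \ref{targets}--\ref{surgery} we fix integers $k\ge2$, $b\ge1$ and $\ell\ge0$, and we put
\[
m:=k(\ell+1).
\]
In these sections, manifolds are oriented, but their Betti numbers are arbitrary and they need not be connected.

As in \cite{Bru}, section 4, let $L$ be the product of $b$ copies of $S^k$ if $k$ is odd, and of $b$ copies of the James product $J(S^k)\simeq\Omega S^{k+1}$ if $k$ is even. The dimensions of its cells are multiples of $k$. A map of degree $r$ of $S^k$ induces a cellular selfmap of $L$ that multiplies $H_{kj}(L;\Z)$ by $r^j$. Let $K$ be the telescope of these maps for $r=2,3,\dots$, and let $K'\subset K$ be the telescope of the skeleta $L^{(k\ell)}$. Then $K$ is the rationalization of $L$, which is a $K(\Q^b,k)$ by Serre's finiteness theorem. The pair $(K,K')$ is $(m-1)$-connected, and
\begin{equation}\label{homology}
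H_*(K,K';\Z)=\textstyle\bigoplus_{j>\ell}H_{kj}(K;\Q).
\end{equation}

We replace $(K,K')$ by a homotopy equivalent simplicial pair. For $y\in K$, let $\sigma(y)$ be the simplex spanned by the vertices at which the barycentric coordinate of $y$ is maximal. The \emph{dual complex}
\[
\Gamma:=\{y\in K:\sigma(y)\not\subset K'\cup K^{(m-1)}\}
\]
is closed, and its complement deformation retracts to $K'\cup K^{(m-1)}$. Hence $(K,K\setminus\Gamma)$ is $(m-1)$-connected, and $K\setminus\Gamma$ can be deformed into $K'$ within $K$.

\begin{defn}
A map $f$ from a closed manifold to $K$ is \emph{adapted} to a circle atlas if it is invariant and $f^{-1}(\Gamma)\subset\bigcup F_i$. It is \emph{collapsible} if it is homotopic to a map that is adapted to some circle atlas.
\end{defn}

\begin{lem}\label{bound}
If $M$ is closed and connected and $f:M\to K$ is collapsible and bijective on $H^k(\,\cdot\,;\Q)$, then $V_k(M,s)\le Cs^\ell$.
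\end{lem}

\begin{proof}
Let $f$ be adapted. By Lemma \ref{enlarge}, we may assume that the compact set $\Omega=M\setminus\bigcup\Int F_i$ is mapped to $K\setminus\Gamma$. Cutting off the above deformation gives a selfmap of $K$, homotopic to the identity, that takes $f(\Omega)$ into $K'$. Compose $f$ with it, and then with the equivalence to the pair of telescopes. The image lies in a finite part of the telescope, which we retract to its last stage $(L,L^{(k\ell)})$. Finally, replace a finite subcomplex containing the image, together with its $k\ell$-skeleton, by a simplicial pair $(P,P')$ with $\dim P'\le k\ell$. These compositions preserve invariance, and $f$ factors through the result up to homotopy. So Proposition \ref{metrics} applies.
\end{proof}

Call $f$ \emph{transverse} if its barycentric coordinates $f_v$ are smooth and if, at each $x\in f^{-1}(\Gamma)$ with $\sigma(f(x))=[v_0,\dots,v_j]$, the differentials $d(f_{v_1}-f_{v_0}),\dots,d(f_{v_j}-f_{v_0})$ are independent. Then $Z=f^{-1}(\Gamma)$ is stratified by the value of $\sigma\circ f$. The strata have codimension at least $m$, and in suitable charts $Z$ is the product of a polyhedral cone with a Euclidean space. In particular, transversality to the strata is an open condition, and the strata have finitely many components.

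\begin{lem}\label{normal}
A collapsible map is homotopic to a transverse map $f$ that is adapted to an atlas with $\bigcup F_i=f^{-1}(\Gamma)$ and with the following property. Each $F_I$ is covered by finitely many submanifolds of codimension $m+|I|-1$, not necessarily closed, on which $T^I$ acts freely.
\end{lem}

\begin{proof}
Start with an adapted map $f$, and apply Lemma \ref{enlarge} so that $f$ stays invariant. Using a fine invariant partition of unity, approximate $f$ by an invariant map with smooth barycentric coordinates. Multiply the $f_v$ and the $u_i$ by generic constants close to $1$, and renormalize the $f_v$. Then $Z=f^{-1}(\Gamma)$ still lies in $\{\max u_i>0\}$. By Sard's theorem, applied to the logarithms of the ratios, all sets
\[
\{f_{v_0}=\dots=f_{v_j}>0\}\quad\text{and}\quad\{f_{v_0}=\dots=f_{v_m}>0,\ \ u_i=u_{i'}>0\text{ for }i,i'\in I\}
\]
are cut out transversally. The sets $Z\cap\{u_i=\max_ju_j\}$, with the given actions on $\{u_i>0\}$, form the required atlas.
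\end{proof}

\begin{lem}\label{three}
If $m=2$, then every map from a closed $3$-manifold to $K$ is collapsible.
\end{lem}

\begin{proof}
Here $k=2$, and up to homotopy the map factors through $L^{(3)}=\bigvee S^2$. By the Pontryagin--Thom construction, we may assume that it is constant, with value in $K'$, outside finitely many disjoint solid tori $S^1\times D^2$, and that it factors through $D^2$ on each of them. Rotate the factors $S^1$.
\end{proof}

\section{Two lemmata on handles}\label{lemmata}

Let $X$ be a space with a stable oriented vector bundle. An \emph{$X$-manifold} is a manifold with a map to $X$ and an identification of its stable normal bundle with the pullback of that bundle.

\begin{lem}\label{handles}
Let $M$ be a closed connected $X$-manifold of dimension $n\ge4$ such that $M\to X$ is a homotopy equivalence. If $M_0$ is $X$-bordant to $M$, then there is an $X$-bordism $W$ from $M_0$ to $M$ built from handles of index at most $n/2+1$, attached in order of index. If $n\ge5$, we may also require that $M_1\to X$ is $2$-connected for each level $M_1$ that follows a handle of index at least $3$.
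\end{lem}

\begin{proof}
Put $q=\lfloor(n-1)/2\rfloor$. By surgery below the middle dimension in the interior of a bordism $W$, the map $W\to X$ can be made $(q+1)$-connected (\cite{Wal70}, Theorem 1.2). Then $(W,M)$ is $q$-connected. Since $q\le\dim W-4$, there is a handle decomposition of $W$ on $M$ without handles of index at most $q$ (\cite{Wal71}, Theorem 3). The dual handles have index at most $n-q=\lfloor n/2\rfloor+1$. For $n\ge5$ we have $q+1\ge3$. So $W$ arises from $M_1\times[0,1]$ by attaching handles of index at least $3$ on both sides.
\end{proof}

The next lemma is the ambient surgery of Kato and Matsumoto \cite{KM}, carried out away from a stratified set.

\begin{lem}\label{ambient}
Let $M$ be closed and connected of dimension $n\ge6$, let $f:M\to K$ be transverse, and let $Z=f^{-1}(\Gamma)$. Let $N\subset M$ be a nonempty closed oriented submanifold of codimension two. Suppose that $N$ is transverse to the strata of $Z$ and meets each component of each stratum of codimension two. Then $N$ is homologous to an oriented submanifold that agrees with $N$ near $Z$ and whose inclusion into $M$ is $2$-connected.
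\end{lem}

\begin{proof}
Let $\Omega$ be the complement of an open regular neighbourhood of $Z$ that meets $N$ transversally, in a regular neighbourhood of $Z\cap N$. By general position, $\Omega$ is connected, and $(M,\Omega)$ and $(\Omega\cup N,\Omega)$ are $1$-connected. The group $\pi_2(M,\Omega)$ is generated by discs normal to the strata of codimension two, joined to the base point by paths in $\Omega$. Each such disc can be slid along its stratum into $N$. By the sequence of the triple, $(M,\Omega\cup N)$ is $2$-connected. It remains to change $N$ inside $\Omega$ so that $(\Omega,\Omega\cap N)$ becomes $2$-connected.

Build $\Omega$ from a tubular neighbourhood of $\Omega\cap N$ by attaching handles of positive index, in order of index. Suppose that the first one has index $i\le2$. In general position its core extends radially to an embedded disc $D^i$ with boundary on $N$. Along the boundary, the normal bundle of $D^i$ is the sum of a trivial line bundle and the normal bundle of $\partial D^i$ in $N$. The line extends over $D^i$ because $\pi_{i-1}(S^{n-i-1})=0$. Hence there is an embedded $D^i\times D^{n-1-i}$ meeting $N$ in $S^{i-1}\times D^{n-1-i}$, and for $i=1$ it can be chosen compatible with the orientation. Surgery along it gives a homologous submanifold $N'$.

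The sets $N\cup(D^i\times0)$ and $N'\cup(0\times D^{n-1-i})$ have a common regular neighbourhood. So, relative to $N'$, the first handle is replaced by one of index $n-1-i\ge3$, and the others are unchanged. Reordering and repeating, we remove all handles of index at most two.
\end{proof}

\section{Free loop spaces and circle bundles}\label{loops}

Goodwillie \cite{Goo} proved that the periodic equivariant rational homology of a free loop space depends only on the fundamental group. Frauenfelder and Pajitnov \cite{FP} deduced that the fundamental class of a rationally inessential manifold vanishes in equivariant loop space homology. We need a fibrewise and relative version of this. Homology in this section is rational unless other coefficients are shown.

On the homology of a space over $BS^1$, the cap product with the generator $e\in H^2(BS^1)$ is an operator of degree $-2$. Call a graded vector space $H$ with such an operator \emph{negligible} if for every $j$ there is an $r$ such that $e^r:H_{j+2r}\to H_j$ is zero. This property passes to submodules, quotients and extensions. The following is a form of Goodwillie's theorem.

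\begin{lem}\label{fibre}
Let $\Phi$ be simply connected, with free loop space $\mathcal L\Phi$. The kernel $\bar H(\Phi)$ of the split surjection $H_*(\mathcal L\Phi\times_{S^1}ES^1)\to H_*(BS^1)$ is negligible, with $r=j$.
\end{lem}

\begin{proof}
By passing to direct limits we may assume that $\Phi$ is a finite complex. Let $(\Lambda V,d)$ be its minimal model. By \cite{VB}, the Borel construction has the model
\[
\bigl(\Lambda(V\oplus\bar V)[e],\ \delta+e\partial\bigr),\qquad \partial v=\bar v,\quad\partial\bar v=0,\quad\delta v=dv,\quad\delta\bar v=-\partial dv,
\]
where $\deg\bar v=\deg v-1\ge1$. Let $A^p$ be the part of the augmentation ideal of $\Lambda(V\oplus\bar V)$ that has $p$ factors from $\bar V$. Then $\bar H(\Phi)$ is dual to the cohomology of $\bigoplus A^pe^t$. The differential preserves the weight $p-t$. The summand of weight $w\le0$ is the double complex $\bigoplus_{p\ge0}A^pe^{p-w}$. It is acyclic, since it is finite in each degree and $(A^*,\partial)$ is acyclic by the Poincar\'e lemma. A class of degree $j$ has only components of weight at most $j$, so it is annihilated by $e^j$.
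\end{proof}

For a fibration $E\to K$, write $E'$ for the preimage of $K'$. Since $K$ is simply connected, \eqref{homology} and the Serre spectral sequence show that the groups $H_*(E,E';\Z)$ are rational vector spaces. Suppose that $E$ carries a stable oriented bundle, and let $\Omega_*$ denote the bordism of $E$-manifolds. The framed bordism groups of positive degree are finite, so the Atiyah--Hirzebruch spectral sequence shows that taking fundamental classes gives an isomorphism
\begin{equation}\label{bordism}
\Omega_*(E,E')\cong H_*(E,E';\Q).
\end{equation}

\begin{prop}\label{start}
Let $B\to K$ be a fibration whose total space is connected and carries a stable oriented bundle. Let $X\to B$ be a fibration with simply connected fibre $\Phi$, and pull the bundle back to $X$. Let $M$ be a closed $n$-dimensional $X$-manifold whose fundamental class vanishes in $H_n(B,B')$. Then $M$ is $X$-bordant to a manifold $M_0$ whose map to $K$ is collapsible.
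\end{prop}

\begin{proof}
Let $\mathcal L\to B$ be the fibration of free loops in the fibres of $X\to B$, and let $Y=\mathcal L\times_{S^1}ES^1$. Let $\alpha\in H_n(X,X')$ be the class of $M$. The constant loops give a map $X\times BS^1\to Y$. Let $\alpha_j\in H_{n+2j}(Y,Y')$ be the image of $\alpha\times[\CP^j]$.

We claim that $\alpha_0=0$. For this we may treat $(B,B')$ as a CW pair and discard its relative cells of dimension greater than $n+1$, which changes no homology group of degree $n$. Consider
\[
\kappa:(Y,Y')\longrightarrow(B,B')\times BS^1 .
\]
Over each cell, $X\to B$ is fibre homotopically trivial. So the skeleta give a finite filtration of the mapping cone of $\kappa$ in which the homology of each layer is a direct sum of equally shifted copies of $\bar H(\Phi)$. By Lemma \ref{fibre}, the homology of the cone is negligible, and hence so is its quotient $\ker\kappa_*$. All $\alpha_j$ lie in this kernel, and $e^j\alpha_j=\alpha_0$. This proves the claim.

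By the Gysin sequence
\[
H_{n-1}(Y,Y')\xrightarrow{\ \tau\ }H_n(\mathcal L,\mathcal L')\longrightarrow H_n(Y,Y'),
\]
the class $\alpha$, viewed as a class of constant loops, lies in the image of $\tau$. By \eqref{bordism}, a preimage is represented by a $Y$-manifold $(Q,\partial Q)\to(Y,Y')$, where the bundle over $Y$ is pulled back from $B$. Let $\hat Q\to Q$ be the induced circle bundle. Evaluation of loops gives a map $(\hat Q,\partial\hat Q)\to(X,X')$ that represents $\alpha$, and its composition with $X\to B$ factors through $Q$. As the vertical tangent bundle is trivial, $\hat Q$ is an $X$-manifold.

By \eqref{bordism} again, $M$ and $\hat Q$ agree in $\Omega_n(X,X')$. This means that $M$ is $X$-bordant to a closed manifold $M_0\supset\hat Q$ such that $M_0\setminus\Int\hat Q$ maps to $X'$. The map $M_0\to K$ is circle invariant on $\hat Q$, and the preimage of $\Gamma$ lies in $\Int\hat Q$. So it is adapted to an atlas with a single member.
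\end{proof}

\section{Surgery on collapsible maps}\label{surgery}

The aim of this section is to pass from $M_0$ to $M$ itself.

\begin{thm}\label{collapsible}
Let $B\to K$ be as in Proposition \ref{start}. Let $M$ be a closed $B$-manifold of dimension $n\ge4$ such that $M\to B$ is $2$-connected and $[M]$ vanishes in $H_n(B,B';\Q)$. If $m\ge3$ or $n$ is odd, then $M\to K$ is collapsible.
\end{thm}

We first study a single surgery. Let $M$ be any closed $n$-manifold and $f:M\to K$ a collapsible map. Let $S\subset M$ be a framed $a$-sphere, and let an extension of $f$ over a disc $\Delta=D^{a+1}$ attached along $S$ be given. Put
\[
M_1=\bigl(M\setminus S\times\Int D^{n-a}\bigr)\cup H,\qquad H=\Delta\times S^{n-a-1}.
\]
Let $p:M_1\to M\cup\Delta$ be the projection on $H$, a radial map on a thin collar of $\partial H$, and the identity elsewhere. We choose it so that it maps $M_1\setminus H$ diffeomorphically to $M\setminus S$, and so that its radial profile vanishes to infinite order at $\partial H$. Put $f_1=f\circ p$. Homotopies of $f$ and isotopies of $S$ do not affect the homotopy class of $f_1$, provided that the extension is carried along.

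\begin{lem}\label{low}
If $-1\le a<m$ and $a+1<n$, then $f_1$ is collapsible.
\end{lem}

\begin{proof}
Take $f$ as in Lemma \ref{normal}. In general position $S$ misses $f^{-1}(\Gamma)$, so the atlas survives the surgery. If $a+1<m$, we may assume that $f(\Delta)$ misses $\Gamma$, and we are done.

Let $a+1=m$. We need a smooth map $q:H\to\Delta$, equal to the projection near $\partial H$, for which $0$ is a regular value whose preimage has a free circle action. If $n-m=1$, take the projection. Otherwise write $\Delta=D^{m-1}\times[-1,1]$. Attaching a trivial $1$-handle to $[-1,0]\times S^{n-m}$ inside $[-1,1]\times S^{n-m}$ produces a separating hypersurface $S^1\times S^{n-m-1}$. Change the last component of the projection so that, over the centre of $D^{m-1}$, it has this hypersurface as its regular zero set.

Over a small disc $\Delta_0\ni0$ the map $q$ is a trivial bundle, so the circle acts freely on $q^{-1}(\Delta_0)$ preserving $q$. After a radial homotopy, $f|_\Delta$ takes values in $\Gamma$ only on $\Int\Delta_0$. Since $q$ is homotopic to the projection relative to $\partial H$, we can replace $f_1|_H$ by $f\circ q$ and add one member to the atlas.
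\end{proof}

Spheres of higher dimension meet the atlas. We will then introduce a new circle that rotates a plane normal to $S$. Paternain and Petean \cite{PP} use additional circles in a similar way for connected sums and certain surgeries of $T$-structures. The new circle has fixed points, which we cannot allow under a two-sided curvature bound. They will be removed by induction on the dimension.

\begin{defn}
An \emph{atlas with axis $N$} is defined like a circle atlas, except that one action, with index $0$, may have fixed points. Here $N$ is a closed oriented null-homologous submanifold of codimension two that is disjoint from $F_i$ for $i\ne0$. Near $F_0$, the action is required to fix $N$, to rotate its normal planes once in the positive sense, and to be free off $N$.
\end{defn}

Given a thin tubular neighbourhood of a submanifold $N$ of codimension two, written as $N\times\{z\in\R^2:|z|\le4\}$, let $\rho$ denote a smooth selfmap of the ambient manifold of the following kind. It is the identity outside the tube and has the form $(y,z)\mapsto(y,\mu(|z|)z)$ inside. It collapses $\{|z|\le3\}$ to $N$ and is a diffeomorphism from the complement of this set to the complement of $N$. It is homotopic to the identity.

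\begin{lem}\label{high}
Let $m\le a\le n/2$ and
\begin{equation}\label{range}
2a+2<n+m .
\end{equation}
Then $f_1$ is homotopic to a transverse map that is adapted to an atlas with an axis $N_1$. Moreover, the preimage $Z_1$ of $\Gamma$ is the union of the members of the atlas, and $N_1$ is transverse to the strata of $Z_1$ and meets each component of each stratum of codimension two.
\end{lem}

\begin{proof}
Note that $n-a\ge3$. Take $f$ as in Lemma \ref{normal}, and put $Z=f^{-1}(\Gamma)$.

\emph{Step 1: general position.} Make $S$ transverse to the strata of $Z$ and to the submanifolds $Y$ that cover the sets $F_I$. Then $S\cap F_I$ is covered by manifolds of dimension $a-m-|I|+1$. The pairs $(y,ty)$ with $y\in Y$ and $1\ne t\in T^I$ form a manifold of dimension $n-m+1$ in $M\times M$. The lines tangent to the $T^I$-orbits in $Y$ form a manifold of dimension $n-m$ in the projectivized tangent bundle. Since $2a-m+1<n$, multijet transversality lets us assume that $S\times S$ misses the former and that the tangent lines of $S$ miss the latter. Thus $\Sigma=S$ satisfies
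\begin{equation}\label{position}
O(x)\cap\Sigma=\{x\}\quad\text{and}\quad T_xO(x)\cap T_x\Sigma=0\qquad\text{for all }x\in\Sigma\cap Z.
\end{equation}
If $m=2$, we enlarge $\Sigma$. In each component of each stratum of codimension two, choose a point $x$ with $|I(x)|=1$ whose orbit misses $S$. Almost every point will do. Add to $\Sigma$ a small $2$-disc transverse to the stratum at $x$. This preserves \eqref{position}.

\emph{Step 2: an invariant submanifold through $\Sigma$.} We construct an invariant smooth map $\phi:M\to\R^2$ that vanishes on $\Sigma$ and has $0$ as a regular value on each stratum of $Z$.

Let $\mathcal I$ be the space of invariant smooth functions vanishing on $\Sigma$. Let $x\in S\cap Z$ and $r=|I(x)|$. By \eqref{position}, the part of $\Sigma$ in a thin tube around $O(x)$ embeds in the quotient of the tube by $T^{I(x)}$. So $\mathcal I$ contains $n-a-r$ functions with independent differentials at $x$. Likewise, at the centre of an added disc there are $n-3\ge2$ such functions. Start with some $\phi\in\mathcal I^2$ that has rank two at these centres.

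We achieve rank two on $S\cap Z$ by downward induction on $r$. Suppose that it holds where $|I(x)|>r$. The points of $S\cap Z$ with $|I(x)|\ge r$ at which it fails form a compact set, on which $|I(x)|=r$. Choose finitely many $h_j\in\mathcal I$ whose differentials span a space of dimension at least $n-a-r$ at each point near this set. Consider the maps $\phi+\sum h_j\omega_j$ with $\omega_j\in\R^2$. At each such point, the parameters giving rank less than two form a set of codimension at least $n-a-r-1$. By \eqref{range}, this exceeds the dimension $a-m-r+1$ found in Step 1. So small generic parameters complete the induction step.

Since $\Sigma$ is transverse to the strata and $\phi|_\Sigma=0$, the restrictions of $\phi$ to the strata have rank two on $\Sigma\cap Z$. By invariance this holds on the compact set $\bigcup_IT^I(\Sigma\cap F_I)$, and hence on the closure of an open neighbourhood of it in $Z$. The orbits of the remaining points of $Z$ miss $\Sigma$, so some $h\in\mathcal I$ is positive at all of these points. Replace $\phi$ by $\phi-h\omega$, where $\omega$ is a small regular value of $\phi/h$ on all strata. This is the required map.

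Now change $\phi$ outside a neighbourhood of $Z$ so that $0$ is a regular value on $M$, and put $N=\phi^{-1}(0)$. Near $Z$ we still have $\Sigma\subset N$. The submanifold $N$ is transverse to the strata and meets each component of those of codimension two.

\emph{Step 3: the new circle.} Lift the rays of $\R^2$ horizontally with respect to an invariant metric. This gives a thin tube $N\times\{|z|\le4\}$, in which $z$ is a multiple of $\phi$ and in which, near $F_i$, the $i$-th circle acts on the factor $N$ only. Replace $f$ by $f\circ\rho$. Replace each $F_i$ by $\rho^{-1}(F_i)\setminus\{|z|<1\}$, and add the set
\[
F_0=(Z\cap N)\times\{|z|\le1\},
\]
with the circle rotating $z$ on $\{|z|<2\}$. For a thin tube, $\rho$ is equivariant on fixed neighbourhoods of the old sets $F_i$ and moves points very little. On $\{|z|<3\}$, the new map and the sets $\rho^{-1}(F_i)$ are pulled back from $N$. Hence we obtain an atlas with axis $N$, to which the new $f$ is adapted. The new $f$ is transverse, and $N$ still meets each component of each stratum of codimension two of the new $Z$. We still have $S\subset N$ near $Z$. In particular, $S$ misses the new $F_i$ for $i\ne0$.

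\emph{Step 4: the surgery.} Use a tubular neighbourhood of $S$ that misses these $F_i$ and comes from the exponential map of a metric that is a product on $N\times\{|z|\le3\}$. We may assume that the framing of $S$ is orthonormal. Near $S\cap Z$, the new circle then acts linearly on the normal discs $D^{n-a}$. It rotates the plane of an orthonormal frame $w=(w_1,w_2)$ in $\R^{n-a}$, which depends on the point of $S$, and $\phi$ is a positive multiple of $v\mapsto(\langle w_1,v\rangle,\langle w_2,v\rangle)$.

Choose the extension $f|_\Delta$ transverse and radially constant near $S$. Then $f_1=f\circ p$ is transverse. The set $Z_\Delta=(f|_\Delta)^{-1}(\Gamma)$ has dimension at most $a+1-m$. The dependent pairs have codimension $n-a-1$ in $(\R^{n-a})^2$, which is larger by \eqref{range}. So $w$ extends from a neighbourhood of $S\cap Z$ in $S$ to an orthonormal frame near $Z_\Delta$, radially constant near $S$. Rotation in the plane of $w$ extends the new action over a neighbourhood of $Z_\Delta\times S^{n-a-1}$ in $H$, preserving $f_1$. On $M_1$ we take $p^{-1}(F_0\cup Z_\Delta)$ as the member with index $0$, and we keep the other members. Their union is $Z_1$.

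The map $(\langle w_1,v\rangle,\langle w_2,v\rangle)$ on $H$ and the map $\phi$ patch, after multiplication by positive functions, to a map from a neighbourhood of $Z_1$ to $\R^2$. Its zero set is regular and equals the fixed set of the new circle. Shrink the neighbourhood, extend the map to $M_1$ with $0$ as a regular value, and let $N_1$ be the zero set. Its dual class is pulled back from $\R^2$, so it is null-homologous. Thus $N_1$ is an axis.

The strata of $Z_1$ are tangent to the rotated planes at the fixed points, because the barycentric coordinates of $f_1$ are invariant. So $N_1$ is transverse to them. Finally, consider a component of a stratum of codimension two. If it meets $H$, it contains a sphere $\{x\}\times S^{n-a-1}$, which has fixed points since $n-a\ge3$. Otherwise $p$ identifies it with a component of a stratum of $Z$, which meets $N$. In both cases it meets $N_1$.
\end{proof}

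\begin{lem}\label{axis}
Let $f$ be adapted to an atlas with axis $N$. If $f|_N$ is collapsible, then so is $f$.
\end{lem}

\begin{proof}
The Euler class of the normal bundle of $N$ is the restriction of the dual class of $N$, so this bundle is trivial. Use a metric that is circle invariant near $F_0$ to obtain a thin tube $N\times\{|z|\le4\}$ missing the other $F_i$. The rotation of $z$ agrees with the action with index $0$ near $F_0$, so it extends that action over the tube.

On $\{|z|\le3\}$, the map $f\circ\rho$ is pulled back from $f|_N$. Choose a homotopy from $f|_N$ to a map $f'$ that is adapted to a circle atlas $(G_j)$ on $N$. Change $f\circ\rho$ by running this homotopy as $|z|$ decreases from $2$ to $3/2$, and by using $f'$ for $|z|\le3/2$. Take the following sets:
\begin{itemize}
\item the sets $F_i$, $i\ne0$, with their actions;
\item the set $\bigl(\rho^{-1}(F_0)\cup\{|z|\le2\}\bigr)\setminus\{|z|<1\}$, with the extended action;
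\item the sets $G_j\times\{|z|\le1\}$, with the actions on the factor $N$ for $|z|<3/2$.
\end{itemize}
All these actions are free. The only new overlaps are between the last two kinds, where the circles act on different factors of $N\times(\R^2\setminus0)$. So this is a circle atlas, and the new map is adapted to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapsible}]
We use induction on $n$, in steps of two. Factor $M\to B$ into a homotopy equivalence $M\to X$ and a fibration $X\to B$. The fibre is simply connected. By Proposition \ref{start} and Lemma \ref{handles}, $M$ is obtained from a manifold with a collapsible map to $K$ by surgeries over $X$ on spheres of dimension $a\le n/2$. We show that each of them preserves collapsibility.

For $a<m$ this is Lemma \ref{low}, which settles the case $n=4$. Let $a\ge m$, and let $M_1$ be the result of the surgery. Inequality \eqref{range} holds because $m\ge3$ or $n$ is odd. So Lemma \ref{high} gives an atlas with an axis $N_1$, which we may assume to be nonempty. By Lemma \ref{axis}, it suffices to find an axis on which the map to $K$ is collapsible.

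If $n=5$, then $m=2$ and Lemma \ref{three} applies. Let $n\ge6$. By Lemma \ref{ambient}, we can change $N_1$ away from the atlas so that $N_1\to M_1$ is $2$-connected. The map $M_1\to B$ is $2$-connected by Lemma \ref{handles}, hence so is $N_1\to B$. As $N_1$ is null-homologous, its normal bundle is trivial. Thus it is a $B$-manifold of dimension $n-2\ge4$ whose fundamental class vanishes in $H_{n-2}(B,B';\Q)$. By induction, $N_1\to K$ is collapsible.
\end{proof}

\section{The growth of the stable systole}\label{proofs}

We return to the notation of the introduction.

\begin{proof}[Proof of Theorem \ref{general}]
(i) Let $|\sec_g|\le1$ and $\stabsys_k(M,g)\ge s$. The dual of the stable norm is the comass norm on cohomology \cite{Fed}. By Mahler's transference theorem (\cite{Cas}, chapter VIII), the first minimum of a normed lattice times the last minimum of its dual is bounded in terms of the rank. So $H^k(M;\Q)$ has a basis of integral classes of comass at most $C/s$.

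Fix $p$ and $\gamma$ as in the definition of $\ell^-$. By Chern--Weil theory, the comass of $p$ is at most $C$. Under the bound $\operatorname{Ric}\ge-(n-1)$, the simplicial norm of any real homology class is at most a dimensional constant times its stable norm (\cite{Gro82}, section 2.5). Hence the bounded class $\gamma$ also has comass at most $C$. By multilinearity,
\[
\langle\beta_1\smile\cdots\smile\beta_{\ell^-}\smile p\smile\gamma,[M]\rangle\ne0
\]
for some members $\beta_i$ of the above basis. This number is rational, with a denominator that depends only on $p\smile\gamma$. Computing it with differential forms gives $c\le Cs^{-\ell^-}\Vol(M,g)$.

(ii) Form $(K,K')$ for $k$, $b=b_k(M)$ and $\ell$, and let $f:M\to K$ classify a basis of $H^k(M;\Q)$. By Lemma \ref{bound}, it suffices to show that $f$ is collapsible. If $m>n$, then $f$ can be pushed off $\Gamma$. If $n=3$ and $m\le n$, Lemma \ref{three} applies. So let $n\ge4$. By hypothesis, $m\ge3$ or $n$ is odd.

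The classifying map, the stable normal bundle and $f$ give a map
\[
M\longrightarrow B_0:=B\pi\times BSO\times K .
\]
By \eqref{homology} and the K\"unneth formula, the group $H_n(B_0,B_0';\Q)$ is detected by the products of a class of $\pi$, a Pontryagin monomial, and more than $\ell$ classes of degree $k$ of $K$. The normal and the tangential Pontryagin classes generate the same rational algebra. Since $\ell\ge\ell^+$, the class $[M]$ vanishes in this group.

Take the Moore--Postnikov factorization $M\to B\to B_0$ in which the first map is $2$-connected. The fibre of the second map is a $K(G,1)$, where $G$ is the cokernel of $\pi_2(M)\to\pi_2(B_0)$. This is an abelian torsion group. For $k\ge3$ this follows from $\pi_2(B_0)=\Z/2$. For $k=2$ it follows from Hopf's exact sequence, by which $\pi_2(M)$ spans $H_2(M;\Q)=\pi_2(K)$ when $H^2(\pi;\Q)=0$. So the fibre is rationally acyclic, and $[M]$ vanishes in $H_n(B,B';\Q)\cong H_n(B_0,B_0';\Q)$. Now Theorem \ref{collapsible} applies.

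(iii) Under this hypothesis, Brunnbauer constructs a map from $M$ to the $(n-1)$-skeleton of $L$ that is injective on $H_k(\,\cdot\,;\R)$, where $L$ is the torus $T^b$ if $k=1$ (\cite{Bru}, section 5, proof of Theorem 1.2). This skeleton has dimension at most $k(\lceil n/k\rceil-1)$. Apply Proposition \ref{metrics} with the empty atlas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{exponents}]
If $\pi$ is finite, then $k\ge2$, the rational cohomology of $\pi$ vanishes in positive degrees, and $\ell^-=\ell^+=\ell_k(M)$. Apply parts (i) and (ii) of Theorem \ref{general}, using $\ell=1$ in (ii) in the excluded case. The inequality of the corollary is equivalent to a bound $s^r\le C(1+V_k(M,s))$ for $s\ge1$.
\end{proof}

\begin{rem*}
The excluded case is the one in which \eqref{range} fails for surgeries in the middle dimension. For infinite fundamental groups the exponent $\ell^+$ need not be sharp. For example, $S^1\times S^k$ with $k\ge3$ has $\ell^+=1$, whereas $V_k$ vanishes identically.
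\end{rem*}

We close with two examples. On $\CP^5$ one has $p_1=6x^2$ for a generator $x$ of degree two. Therefore
\[
\ell_2=5,\qquad\ell_4=0,\qquad\ell_6=1,\qquad\ell_8=0 .
\]
Theorem \ref{known} does not distinguish between $k=4$, $6$ and $8$. By Theorem \ref{main}, among the metrics with $|\sec|\le1$ and volume at most a large number $v$, the supremum of the stable $6$-systole is of order $v$, while the stable $4$-systole and the stable $8$-systole are unbounded.

Next, let $M$ be a linear $S^3$-bundle over $S^4$ with Euler class zero. Then $\ell_3(M)=1$ if $p_1(M)\ne0$, and $\ell_3(M)=0$ otherwise. Since $\pi_6(S^3)$ is finite, some of these bundles with $p_1\ne0$ are homotopy equivalent to $S^3\times S^4$. On them $V_3$ grows linearly, while on $S^3\times S^4$ it is bounded. So the order of growth of $V_k$ is not a homotopy invariant, unlike the best constant in \eqref{ineq}, which depends only on the cohomology ring (\cite{Bru}, Corollary 1.5).

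\end{document}
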